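\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\rmc}{\mathrm{c}}
\newcommand{\rms}{\mathrm{s}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\rmV}{\mathrm{V}}
\newcommand{\bbE}{\mathsf{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Pe}{\mathrm{P}_{\mathrm{e},k,n}}
\newcommand{\Pc}{\mathrm{Pr}_{*}}
\newcommand{\sph}{\mathrm{sp}}
\newcommand{\iid}{\mathrm{iid}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of the Dispersion of Mismatched Joint~Source-Channel Coding}
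\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou, Tan and Motani determined the ensemble-tight second-order rate and moderate deviations constant of a scheme that uses Gaussian codebooks to send an arbitrary memoryless source over an arbitrary additive channel. We give a short, self-contained proof of both results, for the same scheme and for all four combinations of spherical and i.i.d.\ codebooks. A counting argument shows that the performance is governed by the ratio of two probabilities: that a random source codeword covers the source, and that a random channel codeword is closer to the output than the one sent. Each is the probability of a Euclidean ball, and one spherical cap estimate evaluates both, for both kinds of codebook. The dispersion then follows from the ordinary central limit theorem. The proof needs fourth moments in place of sixth moments, and its converse holds for arbitrary sub-codebook sizes.
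\end{abstract}

\section{Introduction}

A joint source-channel code carries $k$ source symbols across $n$ channel uses, and it fails when the distortion of the reproduction exceeds a level $D$. By Shannon's theorem~\cite{shannonRD}, the supremum of the ratios $k/n$ at which failure can be made rare is the capacity divided by the rate-distortion function. The codes behind this theorem are built from the laws of the source and the channel, which a designer may not know.

Lapidoth studied what happens when codes designed for Gaussian statistics are used regardless. With Gaussian codebooks and minimum distance rules, one attains the Gaussian capacity for any additive noise of the nominal power~\cite{lapidoth1996}, and the Gaussian rate-distortion function for any source of the nominal power~\cite{lapidoth1997}. The second-order terms were found by Scarlett, Tan and Durisi~\cite{std} for channel coding and by Zhou, Tan and Motani~\cite{ztmRD} for source coding.

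In~\cite{ztm}, Zhou, Tan and Motani treated joint source-channel coding (JSCC). Building on the unequal error protection schemes of~\cite{csiszar,wik}, they introduced the nearest neighbor scheme NN-JSCC and showed that its dispersion is a weighted sum of the two earlier ones. Their proof imports separate estimates for the two source codebooks from~\cite{ztmRD}, and upper and lower bounds on the pairwise error probability from~\cite{tt,std}. It uses a Berry--Esseen theorem for functions of random vectors. It also needs two lemmas to exclude the possibility that a wrongly decoded index gives a good reproduction. We know of no other proof of their theorem. The proof below uses none of these ingredients.

\subsection{Main Contributions and Related Works}

The scheme and the two limiting formulas are due to~\cite{ztm}. What we contribute is the proof, which has three parts.

\begin{enumerate}
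\item \emph{One inequality gives the ensemble converse.} Let $\psi$ be the probability that a random source codeword covers the source, $q$ the pairwise error probability, and $N$ the number of sub-codebooks. We show that the conditional probability of success is at most $2N\psi/q$ (Lemma~\ref{lem:oneshot}). Correct and incorrect decoding are counted together, and the sub-codebook sizes cancel. Comparing $-\log\psi$ with the channel information density is the idea behind the achievability bounds of Kostina and Verd\'u~\cite{kvJSCC} and of Li and Anantharam~\cite[Theorem~4]{li}. Mahmood, Viswanathan and Du~\cite{mvd} extended the latter to mismatched channels. Those bounds concern other ensembles and give no converse for NN-JSCC. Elkayam and Feder~\cite{ef2014,ef2026} have developed the use of the pairwise error probability itself as the basic statistic.

\item \emph{One estimate serves the source, the channel and both codebooks.} A ball meets each sphere about the origin in a cap, and the widest such cap is the one cut out by the tangent cone. Both kinds of codeword have their length near the maximizing radius, so the two ball probabilities agree to the accuracy we need (Lemma~\ref{lem:ball}). The geometry is classical. Cap estimates go back to Shannon~\cite{shannonG}, and they are used for spherical codebooks in~\cite[Theorem~37]{kvRD} and~\cite{std,ztmRD}. Here they also cover i.i.d.\ codebooks and the penalty term in the decoder.

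\item \emph{Both regimes follow from one pair of bounds.} The bounds \eqref{upper} and \eqref{lower} reduce the problem to the tail of a sum of independent scalar random variables. The only limit theorems used are the central limit theorem and, for moderate deviations, the G\"artner--Ellis theorem.
\end{enumerate}

\subsection{Organization of the Rest of the Paper}

Section~\ref{sec:model} recalls the scheme and Section~\ref{sec:results} states the two theorems. Sections~\ref{sec:second} and~\ref{sec:md} prove them. The cap computation is in the Appendix.

\section{The Joint Source-Channel Coding Setup}
\label{sec:model}

\subsection{Notation}

We mostly keep the notation of~\cite{ztm}. Logarithms are natural, $[1:N]=\{1,\ldots,N\}$, and $\rmQ$ is the standard Gaussian tail function, with $\rmQ^{-1}(0)=+\infty$. The distortion between two vectors in $\bbR^m$ is $d(x^m,y^m):=\|x^m-y^m\|^2/m$. For a random variable $U$, put $\Lambda_U(\lambda):=\log\bbE[e^{\lambda U}]$. Constants implied by $O(\cdot)$ are deterministic and depend only on the fixed parameters of the problem.

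\subsection{System Model}

The source $S^k$ and the noise $Z^n$ are independent i.i.d.\ sequences with
\begin{equation}
\bbE[S^2]=\sigma^2,\qquad \zeta_\rms:=\bbE[S^4]<\infty,\qquad
\bbE[Z^2]=1,\qquad \zeta_\rmc:=\bbE[Z^4]<\infty. \label{moments}
\end{equation}
The channel is $Y^n=X^n+Z^n$. Fix a power $P>0$ and a distortion level $D\in(0,\sigma^2)$.

Let $G^m$ be a standard Gaussian vector. A \emph{Gaussian codeword} of length $m$ and power $a$ is one of
\begin{equation}
\sqrt{ma}\,\frac{G^m}{\|G^m\|}\quad(\text{kind }\sph),\qquad\qquad
\sqrt a\,G^m\quad(\text{kind }\iid). \label{codeword}
\end{equation}
Given a quantization range $\xi>0$, put $N:=\lceil 2k\xi\rceil$ and $\Upsilon(i):=(1-\xi+i/k)\sigma^2$. The \emph{power type classes} are
\begin{equation}
\calT_i:=\big\{s^k:\ \Upsilon(i-1)\le \|s^k\|^2/k<\Upsilon(i)\big\},\qquad i\in[1:N].
\end{equation}

\begin{definition}[NN-JSCC scheme~\cite{ztm}]
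Fix $(\dagger,\ddagger)\in\{\sph,\iid\}^2$ and positive integers $M_1,\ldots,M_N$.
\begin{enumerate}
\item Each index $(i,j)$, with $i\in[1:N]$ and $j\in[1:M_i]$, has a source codeword $\hat S^k(i,j)$ of kind $\dagger$ and power $\sigma^2-D$, and a channel codeword $X^n(i,j)$ of kind $\ddagger$ and power $P$. The codewords are independent of each other and of $(S^k,Z^n)$.
\item If $S^k$ lies in no class, the encoder declares an error. If $S^k\in\calT_I$, it sends $X^n(I,J)$, where $J$ minimizes $d(S^k,\hat S^k(I,j))$ over $j\in[1:M_I]$.
\item The decoder outputs $\hat S^k(\hat I,\hat J)$, where
\begin{equation}
(\hat I,\hat J):=\argmin_{(i,j)}\ \|X^n(i,j)-Y^n\|^2+2\log M_i. \label{decoder}
\end{equation}
\end{enumerate}
\end{definition}

The encoder resolves ties in favor of the smallest index. For $n\ge2$, ties at the decoder have probability zero: $Y^n\ne0$ almost surely, and the distance from a Gaussian codeword to a fixed nonzero point has no atoms. We write
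\begin{equation}
\rmC:=\frac12\log(1+P),\qquad \rmR:=\frac12\log\frac{\sigma^2}{D},\qquad \rho^*:=\frac{\rmC}{\rmR}.
\end{equation}

\subsection{Definitions}

Let $\calE$ be the event that the encoder declares an error or that $d(S^k,\hat S^k(\hat I,\hat J))>D$. The \emph{ensemble excess-distortion probability} $\Pe:=\Pr\{\calE\}$ is taken over the source, the noise and both codebooks. Let $k^*_{\dagger,\ddagger}(n,\varepsilon)$ be the supremum of all $k$ with $\Pe\le\varepsilon$, or $0$ if there is none.

\begin{definition}
For $\varepsilon\in[0,1)$, the \emph{second-order coding rate} is
\begin{equation}
L^*_{\dagger,\ddagger}(\varepsilon):=\limsup_{n\to\infty}\frac{n\rho^*-k^*_{\dagger,\ddagger}(n,\varepsilon)}{\sqrt n}. \label{defL}
\end{equation}
\end{definition}

\begin{definition}
Let $\eta_n\to0$ and $\sqrt n\,\eta_n\to\infty$, and put $k_n:=\lfloor n(\rho^*-\eta_n)\rfloor$. The \emph{moderate deviations constant} is
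\begin{equation}
\nu^*_{\dagger,\ddagger}:=\liminf_{n\to\infty}-\frac{1}{n\eta_n^2}\log \mathrm{P}_{\mathrm{e},k_n,n}. \label{defnu}
\end{equation}
\end{definition}

\section{Main Results and Discussions}
\label{sec:results}

\subsection{Preliminaries}

Let $\Psi_\dagger(k,p)$ be the probability that a source codeword is within distortion $D$ of a given $s^k$ with $\|s^k\|^2=kp$. By rotation invariance, the choice of $s^k$ does not matter. The sub-codebook sizes are those of~\cite{ztm}, rounded to integers:
\begin{equation}
M_i:=\left\lceil\frac{k}{\Psi_\dagger(k,\Upsilon(i))}\right\rceil. \label{sizes}
\end{equation}
If the denominator vanishes, take $M_i=1$. By Lemma~\ref{lem:ball} below, this does not happen once $k$ is large and $\xi$ is small.

Put $\chi:=0$ if $\ddagger=\sph$ and $\chi:=1$ if $\ddagger=\iid$. The source, channel and joint dispersions are
\begin{equation}
\rmV_\rms:=\frac{\zeta_\rms-\sigma^4}{4\sigma^4},\qquad
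\rmV_\rmc^\ddagger:=\frac{P^2(\zeta_\rmc-1+2\chi)+4P}{4(P+1)^2},\qquad
\rmV_\ddagger:=\frac{\rho^*\rmV_\rms+\rmV_\rmc^\ddagger}{\rmR^2}.
\end{equation}
Since $\zeta_\rmc\ge1$ and $P>0$, we always have $\rmV_\ddagger>0$.

\subsection{Second-Order Asymptotics}

\begin{theorem}
\label{thm:second}
Assume \eqref{moments} and take $\xi=\sqrt{(\log k)/k}$. Then, for all $\varepsilon\in[0,1)$ and $(\dagger,\ddagger)\in\{\sph,\iid\}^2$,
\begin{equation}
L^*_{\dagger,\ddagger}(\varepsilon)=\sqrt{\rmV_\ddagger}\,\rmQ^{-1}(\varepsilon),
\end{equation}
and the limit superior in \eqref{defL} is a limit.
\end{theorem}

We prove this in Section~\ref{sec:second}. It contains~\cite[Theorem~1]{ztm}, and the proof gives slightly more in two respects.

First, the sixth moments of $S$ and $Z$, assumed finite in~\cite{ztm}, may be infinite.

Second, the converse never uses \eqref{sizes}. No other choice of $M_1,\ldots,M_N$ can therefore improve the second-order rate.

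\subsection{Moderate Deviations}

\begin{theorem}
\label{thm:md}
Assume in addition that $\Lambda_{S^2}$ and $\Lambda_{Z^2}$ are finite near the origin, and take $\xi=\eta_n^{3/4}$. Then, for all $(\dagger,\ddagger)\in\{\sph,\iid\}^2$,
\begin{equation}
\nu^*_{\dagger,\ddagger}=\frac1{2\rmV_\ddagger},
\end{equation}
and the limit inferior in \eqref{defnu} is a limit.
\end{theorem}

We prove this in Section~\ref{sec:md}. It contains~\cite[Theorem~2]{ztm}, which also requires $\rmV_\rms>0$ and the stronger condition $\sqrt{n/\log n}\,\eta_n\to\infty$.

\section{Proof of Second-Order Asymptotics (Theorem~\ref{thm:second})}
\label{sec:second}

The four codebook combinations are treated together. They differ only through the constant $\chi$.

\subsection{Preliminaries}

\subsubsection{The Excess-Distortion Event}

Write $X^n:=X^n(I,J)$, and let $G^n$ be the Gaussian vector that generates it in \eqref{codeword}. If the encoder declares an error, set $(I,J):=(1,1)$ for this purpose. The index $(I,J)$ is determined by the source and the source codebook, and the channel codewords are i.i.d.\ and independent of both. Hence $S^k$, the source codebook, $G^n$ and $Z^n$ are independent. Given all four, the unsent channel codewords are still i.i.d.\ with their original law.

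Let $\Pc$ denote probability conditional on $(S^k,G^n,Z^n)$. With $\bar X^n$ an independent channel codeword, define
\begin{align}
\psi&:=\Psi_\dagger(k,\|S^k\|^2/k),\\
q&:=\Pc\big\{\|\bar X^n-Y^n\|^2\le\|Z^n\|^2\big\},\\
q_i&:=\Pc\big\{\|\bar X^n-Y^n\|^2\le\|Z^n\|^2+2\log(M_I/M_i)\big\}.
\end{align}
Thus $q_i$ is the probability that a given unsent index of class $i$ beats the sent index in \eqref{decoder}, and $q_I=q$.

\begin{lemma}
\label{lem:oneshot}
Let $n\ge2$ and let $M_1,\ldots,M_N$ be arbitrary. Almost surely on the event that $S^k$ lies in some class and $q>0$,
\begin{align}
\Pc\{\calE\}&\le e^{-M_I\psi}+\sum_{i=1}^N M_iq_i, \label{oneach}\\
\Pc\{\calE^\rmc\}&\le \frac{2N\psi}{q}. \label{onecon}
\end{align}
\end{lemma}

\begin{proof}
Call an index \emph{good} if its source codeword is within distortion $D$ of $S^k$. If $\calE$ occurs, then either class $I$ has no good index, or some unsent index beats the sent one. The first event has probability $(1-\psi)^{M_I}\le e^{-M_I\psi}$. The union bound for the second gives \eqref{oneach}.

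For \eqref{onecon}, condition on the source codebook as well. We claim that every index of class $i$ is decoded with probability at most $2/(M_iq)$.
\begin{itemize}
\item Suppose the index was not sent. Its class then has at least $\max\{1,M_i-1\}\ge M_i/2$ unsent indices, and by symmetry these are equally likely to be decoded. So its probability is at most $2/M_i$.
\item The sent index must beat the other $M_I-1$ indices of its class, which has probability $(1-q)^{M_I-1}$. This is at most $1/(M_Iq)$, because $M_Iq(1-q)^{M_I-1}$ is a binomial probability.
\end{itemize}
Success means that the decoded index is good. Sum the claimed bound over the good indices and average over the source codebook. Class $i$ has $M_i\psi$ good indices on average, so
\[
\Pc\{\calE^\rmc\}\le\sum_{i=1}^N M_i\psi\cdot\frac{2}{M_iq}=\frac{2N\psi}{q}. \qedhere
\]
\end{proof}

\subsubsection{The Probability of a Ball}

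Each of $\psi$, $q$ and $q_i$ is the probability that a Gaussian codeword falls in a ball. The next lemma is proved in the Appendix.

\begin{lemma}
\label{lem:ball}
Let $W^m$ be a Gaussian codeword of either kind, with length $m\ge2$ and power $a>0$. For $0<r<p$ and $\|y^m\|^2=mp$, put $\beta(p,r):=\Pr\{d(y^m,W^m)\le r\}$.
\begin{enumerate}
\item[(i)] $\beta(p,r)\le(r/p)^{(m-1)/2}$.
\item[(ii)] Fix $b>0$. If $m$ is large enough, $\delta$ is small enough, $|p-a-b|\le\delta$ and $|r-b|\le\delta$, then
\begin{equation}
-\log\beta(p,r)=\frac m2\left(\log\frac{a+b}{b}+\frac{p}{a+b}-\frac rb\right)+O(m\delta^2+\log m). \label{ball}
\end{equation}
The thresholds for $m$ and $\delta$ and the implied constant depend only on $a$ and $b$.
\item[(iii)] $\beta(p,r)$ is nonincreasing in $p$ on $p>\max\{a,r\}$.
\end{enumerate}
\end{lemma}

We use it with $(m,a,b)=(k,\sigma^2-D,D)$ for the source and with $(m,a,b)=(n,P,1)$ for the channel.

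\subsubsection{Reduction to a Sum of Independent Variables}

Unless stated otherwise, $n\to\infty$ with
\begin{equation}
k/n\to\rho^*,\qquad \xi\to0,\qquad \sqrt n\,\xi\to\infty. \label{regime}
\end{equation}
Put $\tau:=n\rmC-k\rmR$ and $\Delta:=n\xi^2+\log n$. Note that $\log N=O(\Delta)$ and $\Delta=O(n\xi)$.

Let $\calF$ be the event that the four centered averages
\begin{equation}
\frac1k\sum_{t=1}^k\Big(\frac{S_t^2}{\sigma^2}-1\Big),\qquad
\frac1n\sum_{t=1}^n(Z_t^2-1),\qquad
\frac1n\sum_{t=1}^n(G_t^2-1),\qquad
\frac1n\sum_{t=1}^nG_tZ_t \label{averages}
\end{equation}
are all less than $\xi$ in absolute value. On $\calF$ the source lies in some class. By Chebyshev's inequality, $\Pr\{\calF^\rmc\}=O(1/(n\xi^2))\to0$.

Define $T:=\sum_{t=1}^kA_t+\sum_{t=1}^nB_t$, where
\begin{equation}
A_t:=\frac{S_t^2-\sigma^2}{2\sigma^2},\qquad
B_t:=\frac{P(Z_t^2-1)-\chi P(G_t^2-1)-2\sqrt P\,G_tZ_t}{2(P+1)}.
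\end{equation}
These summands are independent and centered, and $\Var A_t=\rmV_\rms$. The variables $Z_t^2-1$, $G_t^2-1$ and $G_tZ_t$ are uncorrelated, with variances $\zeta_\rmc-1$, $2$ and $1$, so $\Var B_t=\rmV_\rmc^\ddagger$. The central limit theorem, applied to each of the two i.i.d.\ sums, gives
\begin{equation}
T/\sqrt n\ \longrightarrow\ \calN(0,\rmR^2\rmV_\ddagger)\quad\text{in distribution}. \label{clt}
\end{equation}

\begin{lemma}
\label{lem:linear}
On $\calF$, for large $n$,
\begin{equation}
\log\psi=-k\rmR-\sum_{t=1}^kA_t+O(\Delta),\qquad
\log q=-n\rmC+\sum_{t=1}^nB_t+O(\Delta). \label{linear}
\end{equation}
In particular, $\log(q/\psi)=T-\tau+O(\Delta)$.
\end{lemma}

\begin{proof}
The first formula is \eqref{ball} with $p=\|S^k\|^2/k$, $r=D$ and $\delta=O(\xi)$. For the second, both kinds of channel codeword satisfy $X^n=\sqrt P\,(1+O(\xi))\,G^n$ on $\calF$, and
\begin{equation}
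\|X^n\|^2=nP+\chi P(\|G^n\|^2-n),\qquad
\langle X^n,Z^n\rangle=\sqrt P\,\langle G^n,Z^n\rangle+O(n\xi^2). \label{xz}
\end{equation}
So $\|Y^n\|^2/n=P+1+O(\xi)$ and $\|Z^n\|^2/n=1+O(\xi)$, and \eqref{ball} gives
\[
\log q=-n\rmC+\frac{\|Z^n\|^2}{2}-\frac{\|Y^n\|^2}{2(P+1)}+O(\Delta)
=-n\rmC+\frac{P\|Z^n\|^2-\|X^n\|^2-2\langle X^n,Z^n\rangle}{2(P+1)}+O(\Delta).
\]
By \eqref{xz}, the last fraction is $\sum_tB_t+O(n\xi^2)$.
\end{proof}

\subsection{Achievability Proof}

We evaluate \eqref{oneach} on $\calF$ for large $n$. Lemma~\ref{lem:ball}(iii) gives $M_I\psi\ge M_I\Psi_\dagger(k,\Upsilon(I))\ge k$, so the first term is at most $e^{-k}\le e^{-\Delta}$.

For the sum, note that $\Upsilon(i)=\sigma^2+O(\xi)$. Hence \eqref{sizes} and \eqref{ball} give, uniformly in $i$,
\begin{equation}
\log M_i=k\rmR+\frac{k(\Upsilon(i)-\sigma^2)}{2\sigma^2}+O(\Delta). \label{logM}
\end{equation}
Since $|k\Upsilon(I)-\|S^k\|^2|\le\sigma^2$, comparison with \eqref{linear} shows that $\log M_I=-\log\psi+O(\Delta)$.

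Formula \eqref{logM} also shows that $\log(M_I/M_i)=O(n\xi)$. The ball defining $q_i$ therefore has $r=1+O(\xi)$, and \eqref{ball} applies to it. Passing from $q$ to $q_i$ adds $\frac2n\log(M_I/M_i)$ to $r$, so
\begin{equation}
\log q_i=\log q+\log\frac{M_I}{M_i}+O(\Delta).
\end{equation}
The penalty in the decoder thus makes all classes contribute alike: $M_iq_i=M_Iq\,e^{O(\Delta)}=(q/\psi)e^{O(\Delta)}$ for every $i$. By \eqref{oneach} and Lemma~\ref{lem:linear},
\[
\Pc\{\calE\}\le e^{-\Delta}+e^{T-\tau+O(\Delta)}\qquad\text{on }\calF.
\]
For a large enough constant $K$, the right side is at most $2e^{-\Delta}$ whenever $T\le\tau-K\Delta$. Taking expectations,
\begin{equation}
\Pe\le\Pr\{T>\tau-K\Delta\}+\Pr\{\calF^\rmc\}+2e^{-\Delta}. \label{upper}
\end{equation}

Now let $\varepsilon\in(0,1)$ and $\xi=\sqrt{(\log k)/k}$. Fix $L>\sqrt{\rmV_\ddagger}\,\rmQ^{-1}(\varepsilon)$ and take $k=\lfloor n\rho^*-L\sqrt n\rfloor$. Then \eqref{regime} holds, $\Delta=O(\log n)$ and $\tau/\sqrt n\to L\rmR$. By \eqref{clt} and \eqref{upper},
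\[
\limsup_{n\to\infty}\Pe\le\rmQ\big(L/\sqrt{\rmV_\ddagger}\big)<\varepsilon.
\]
Hence $k^*_{\dagger,\ddagger}(n,\varepsilon)\ge\lfloor n\rho^*-L\sqrt n\rfloor$ for all large $n$.

\subsection{Ensemble Converse Proof}

Here the sizes $M_i$ are arbitrary. Under \eqref{regime}, the bound \eqref{onecon} and Lemma~\ref{lem:linear} give $\Pc\{\calE^\rmc\}\le e^{\tau-T+O(\Delta)}$ on $\calF$. For a large enough constant $K$, this is at most $e^{-\Delta}$ whenever $T>\tau+K\Delta$. Therefore
\begin{equation}
\Pe\ge\Pr\{T>\tau+K\Delta\}-\Pr\{\calF^\rmc\}-e^{-\Delta}. \label{lower}
\end{equation}

Again let $\varepsilon\in(0,1)$ and $\xi=\sqrt{(\log k)/k}$, and fix $L<\sqrt{\rmV_\ddagger}\,\rmQ^{-1}(\varepsilon)$. Suppose that, for infinitely many $n$, some $k\ge n\rho^*-L\sqrt n$ has $\Pe\le\varepsilon$. We do not assume that $\Pe$ is monotone in $k$, so all such $k$ must be ruled out. Along a subsequence, one of two cases holds.

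\emph{Case 1: $k/n\to\rho^*$.} Then \eqref{regime} holds, $\Delta=O(\log n)$ and $\tau\le L\rmR\sqrt n$. By \eqref{clt} and \eqref{lower}, $\liminf\Pe\ge\rmQ(L/\sqrt{\rmV_\ddagger})>\varepsilon$, a contradiction.

\emph{Case 2: $k\ge(1+2\gamma)\rho^*n$ for a fixed $\gamma>0$.} Whenever the source lies in some class, Lemma~\ref{lem:ball}(i) gives, for large $n$,
\[
2N\psi\le2N\big(D/\Upsilon(0)\big)^{(k-1)/2}=e^{-k\rmR+o(k)}\le e^{-(1+\gamma)n\rmC}.
\]
The variable $q$ is a function of $(G^n,Z^n)$, so its law does not depend on $k$. Applying \eqref{linear} with source length $\lfloor n\rho^*\rfloor$ shows that $\frac1n\log q\to-\rmC$ in probability. By \eqref{onecon}, $\Pc\{\calE^\rmc\}\to0$ in probability. Thus $\Pe\to1$, again a contradiction.

Hence $k^*_{\dagger,\ddagger}(n,\varepsilon)\le n\rho^*-L\sqrt n$ for all large $n$. Letting $L\to\sqrt{\rmV_\ddagger}\,\rmQ^{-1}(\varepsilon)$ here and in the achievability proof establishes Theorem~\ref{thm:second} for $\varepsilon\in(0,1)$. Since $k^*_{\dagger,\ddagger}(n,0)\le k^*_{\dagger,\ddagger}(n,\varepsilon)$ for every $\varepsilon>0$, the limit for $\varepsilon=0$ is $+\infty$, as claimed. \hfill$\square$

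\section{Proof of Moderate Deviations Asymptotics (Theorem~\ref{thm:md})}
\label{sec:md}

\subsection{Preliminaries}

We use the following case of the G\"artner--Ellis theorem~\cite[Theorem~2.3.6 and the accompanying remarks]{dz}. Let $U_n$ be real random variables, $s_n\to\infty$ and $v>0$. If $s_n^{-1}\Lambda_{U_n}(s_n\lambda)\to v\lambda^2/2$ for every $\lambda\in\bbR$, then
\begin{equation}
s_n^{-1}\log\Pr\{U_n>x\}\to-\frac{x^2}{2v}\qquad\text{for every }x>0. \label{ge}
\end{equation}
By monotonicity in $x$, the same limit holds with thresholds $x_n\to x$.

Take $k=k_n$ and $\xi=\eta_n^{3/4}$. Then \eqref{regime} holds, so \eqref{upper} and \eqref{lower} are available. Moreover,
\begin{equation}
\tau=n\eta_n\rmR+O(1),\qquad n\eta_n^{3/2}\le\Delta=o(n\eta_n). \label{scales}
\end{equation}
Let $U$ be $A_t$, $B_t$ or any summand in \eqref{averages}. Since $2|G_tZ_t|\le G_t^2+Z_t^2$, the function $\Lambda_U$ is finite near the origin, and so
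\begin{equation}
\Lambda_U(\lambda)=\tfrac12\lambda^2\Var U+O(|\lambda|^3)\qquad\text{as }\lambda\to0. \label{cgf}
\end{equation}

\subsection{Achievability and Ensemble Converse Proofs}

Put $U_n:=T/(n\eta_n)$ and $s_n:=n\eta_n^2$. By \eqref{cgf},
\[
\frac{\Lambda_{U_n}(s_n\lambda)}{s_n}=\frac{k\Lambda_{A_1}(\lambda\eta_n)+n\Lambda_{B_1}(\lambda\eta_n)}{n\eta_n^2}\ \longrightarrow\ \frac{\rmR^2\rmV_\ddagger\lambda^2}{2}.
\]
By \eqref{scales}, $(\tau\pm K\Delta)/(n\eta_n)\to\rmR$. So \eqref{ge} gives
\begin{equation}
\Pr\{T>\tau\pm K\Delta\}=\exp\Big\{-\frac{n\eta_n^2}{2\rmV_\ddagger}\,(1+o(1))\Big\}. \label{mdtail}
\end{equation}

It remains to bound the other terms of \eqref{upper} and \eqref{lower}. By \eqref{cgf}, there is $c_0>0$ such that $\Lambda_U(\lambda)\le c_0\lambda^2$ near the origin for all four summands in \eqref{averages}. The Chernoff bound with $\lambda=\pm\xi/(2c_0)$ gives
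\[
\Pr\{\calF^\rmc\}\le8\exp\{-\min\{k,n\}\,\xi^2/(4c_0)\}.
\]
Thus $\Pr\{\calF^\rmc\}$ and $e^{-\Delta}$ are both $O(e^{-c_1n\eta_n^{3/2}})$ for some $c_1>0$. Because $\eta_n\to0$ and $n\eta_n^2\to\infty$, this is negligible compared with \eqref{mdtail}. Achievability now follows from \eqref{upper}, and the ensemble converse from \eqref{lower}. \hfill$\square$

\appendix[Proof of Lemma~\ref{lem:ball}]

Let $\Theta$ be the angle between $W^m$ and $y^m$, and let $\alpha:=\|W^m\|^2/m$. By rotation invariance, $\Theta$ is independent of $\alpha$ and has density $\kappa\sin^{m-2}\theta$ on $[0,\pi]$, where the normalizing constant satisfies $\kappa\ge1/\pi$. For $s\in[0,1]$, the substitution $\sin\theta=su$ gives the cap probability
\[
\omega(s):=\Pr\{\Theta\le\arcsin s\}=\kappa s^{m-1}\int_0^1\frac{u^{m-2}}{\sqrt{1-s^2u^2}}\,\rmd u .
\]
The integral increases with $s$. Comparing it with its values at $s=0$ and $s=1$, and using $\omega(1)\le1$, we get
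\begin{equation}
\frac{s^{m-1}}{\pi m}\le\omega(s)\le s^{m-1}. \label{cap}
\end{equation}

By the law of cosines, $d(y^m,W^m)\le r$ holds exactly when $\cos\Theta\ge c$, where
\begin{equation}
c:=\frac{\alpha+p-r}{2\sqrt{\alpha p}}>0,\qquad\qquad
1-c^2=\frac rp\left(1-\frac{(p-r-\alpha)^2}{4\alpha r}\right). \label{cone}
\end{equation}
The second identity follows from $(\alpha+p-r)^2=4\alpha(p-r)+(p-r-\alpha)^2$. Given $\alpha$, the ball therefore has probability $\omega(\sqrt{1-c^2})$ if $c\le1$, and $0$ otherwise.

(i) By \eqref{cone}, $1-c^2\le r/p$ for every $\alpha$. Apply the upper bound in \eqref{cap}.

(ii) For both kinds of codeword, $\bbE[\alpha]=a$ and $\Var\alpha\le2a^2/m$. By Chebyshev's inequality, $|\alpha-a|\le2a/\sqrt m$ with probability at least $1/2$. On this event $|p-r-\alpha|\le2\delta+2a/\sqrt m$, so the bracket in \eqref{cone} is $1-O(\delta^2+1/m)$. The lower bound in \eqref{cap} gives
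\[
\beta(p,r)\ge\frac1{2\pi m}\Big(\frac rp\Big)^{(m-1)/2}\big(1-O(\delta^2+1/m)\big)^{(m-1)/2}.
\]
Together with (i), this yields $-\log\beta(p,r)=\frac m2\log\frac pr+O(m\delta^2+\log m)$. Finally, Taylor's theorem gives
\[
\log\frac pr=\log\frac{a+b}b+\frac p{a+b}-\frac rb+O(\delta^2),
\]
and \eqref{ball} follows.

(iii) For a spherical codeword $\alpha=a$, and $2\sqrt a\,c=\sqrt p+(a-r)/\sqrt p$ increases with $p$ when $p>a$. For an i.i.d.\ codeword, take $y^m=(\sqrt{mp},0,\ldots,0)$ and condition on $W_2,\ldots,W_m$. The event then says that $W_1$ lies in a (possibly empty) interval centered at $\sqrt{mp}$, whose length does not depend on $p$. A centered Gaussian gives such an interval no more mass as its center moves away from the origin. \hfill$\square$

\end{document}
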